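\documentclass{elsarticle}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\myem}[1]{{\textbf{\textit{#1}}}}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\EE}{\mathcal{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A threshold at $n^{3/2}$ for embedding\\ partial Latin squares in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A partial Latin square can embed in an infinite group and yet in no finite group. Dietrich and Wanless showed that this first happens with 12 filled cells. We study how often it happens among the partial Latin squares of order $n$ with $m$ filled cells that embed in some group, and we find a transition at $m=n^{3/2+o(1)}$. Below it, a proportion of at least $n^{-36}$ embed in no finite group, and almost all embed in no group of order at most $n^{m/(4n)}$. Above it, almost all embed in a group of order exactly $n$, we count them asymptotically, and for $m\le n^2/2$ the proportion with no finite embedding is $e^{-\Theta(m/n)}$. The main tool applies to arbitrary group presentations: among any relators of length 3 on $n$ generators, some $O(n^{3/2}\sqrt{\log^*n})$ imply all the others. Apart from the iterated logarithm, this bound is best possible.
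\end{abstract}

\maketitle

\section{Introduction and results}

Let $A,B,S$ be disjoint finite sets. Their elements are the \myem{rows}, \myem{columns} and \myem{symbols}, and these are the three kinds of \myem{lines}. A \myem{partial Latin square} (PLS) is a set $P\subseteq A\times B\times S$ of triples, any two of which share at most one line. Its \myem{size} is $|P|$, and it has \myem{order} $n$ if $|A|=|B|=|S|=n$. When we count PLS of order $n$, the three sets are fixed and some lines may be unused.

A \myem{labelling} is a map $\phi$ from the lines to a group $G$. We put
\[T(\phi)=\{(a,b,s)\in A\times B\times S:\phi(a)\phi(b)=\phi(s)\}.\]
We say that $P$ \myem{embeds} in $G$ if $P\subseteq T(\phi)$ for some $\phi$ that is injective on each of $A$, $B$ and $S$. A PLS is \myem{embeddable} if it embeds in some group. Let $\EE(n,m)$ be the set of embeddable PLS of order $n$ and size $m$, and let $\pi(n,m)$ be the proportion of them that embed in no finite group. Unmarked logarithms are natural, and $\log^*x$ is the least $k\ge1$ such that applying $\log_2$ to $x$ a total of $k$ times gives a number that is at most~$1$.

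Hirsch and Jackson \cite{HJ} found an embeddable PLS with no finite embedding and asked how small one can be. Dietrich and Wanless \cite{DW} proved that the least size is 12. Only 50 of their 27 million candidates of that size turned out to be examples. This raises the question of when embedding in a group typically implies embedding in a finite group, and how large that group has to be. Our main result shows that the answer changes when the size passes $n^{3/2}$.

\begin{theorem}\label{t:main}
There are constants $c,C>0$ such that the following hold for all sufficiently large $n$.
\begin{enumerate}
\item[\rm(a)] Let $12\le m\le c\,n^{3/2}/\log n$. Then $\pi(n,m)\ge n^{-36}$. Moreover, at most a proportion $n^{-m/9}$ of $\EE(n,m)$ embed in a group of order at most $n^{m/(4n)}$.
\item[\rm(b)] Let $C\,n^{3/2}\log n\sqrt{\log^*n}\le m\le n^2$. Then all but a proportion $e^{-m/(6n)}$ of $\EE(n,m)$ embed in a group of order $n$, and
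\[|\EE(n,m)|=\bigl(1+O(e^{-m/(6n)})\bigr)\binom{n^2}{m}\sum_G\frac{n!^3}{n^2|\Aut G|},\]
where $G$ runs over the isomorphism types of groups of order $n$. If also $m\le n^2/2$, then
\[e^{-26m/n}\le\pi(n,m)\le e^{-m/(6n)}.\]
\end{enumerate}
\end{theorem}

Thus, as $m$ changes by a factor of about $\log^2n$, the least order of a group containing a typical embeddable PLS falls from $e^{\Omega(\sqrt n)}$, or possibly infinity, to exactly $n$. Over the same interval $\pi(n,m)$ falls from at least $n^{-36}$ to less than $e^{-\sqrt n}$. We do not determine whether $\pi(n,m)$ tends to $1$ anywhere in range~(a); see the end of \S\ref{s:out}.

Part (b) requires control over all groups at once, even though embeddability is undecidable \cite{HJ}. That control comes from the following result.

\begin{theorem}\label{t:basis}
Every PLS $P$ of order $n$ has a subset $Q$ of size $O(n^{3/2}\sqrt{\log^*n})$ such that $Q\subseteq T(\phi)$ implies $P\subseteq T(\phi)$, for every labelling $\phi$ in every group. If $n$ is the square of an odd prime, then there is an embeddable PLS of order $n$ and size $n^{3/2}$ in which no proper subset has this property.
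\end{theorem}

\begin{corollary}\label{c:pres}
Fix an odd integer $\ell\ge3$. Every set of words of length at most $\ell$ in a free group of rank $n$ has a subset of size $O(n^{\ell/2}\sqrt{\log^*n})$ with the same normal closure.
\end{corollary}

For even $\ell$, a bound of $O(n^{\ell/2})$ is immediate, since each relator equates two words of length at most $\ell/2$. For $\ell=3$ that argument gives only $O(n^2)$.

We now describe the closest earlier work. Wanless and Webb \cite{WW} found, for each $n$, the smallest PLS that embed in no group of order $n$. Gowers and Long \cite{GL} studied approximate group structure in PLS whose size is a constant fraction of $n^2$. The exponent $3/2$ is familiar as the point at which a \emph{random} triangular presentation collapses \cite{Zuk,ALS}, and Corollary~\ref{c:pres} shows that it limits the number of independent relators in \emph{every} such presentation. For abelian groups the corresponding limit is linear in $n$; see \cite{BGP}. Our proof of Theorem~\ref{t:basis} begins by pairing triples with a common symbol, a standard device for even covers of hypergraphs \cite{NV,HKMMS}. Known results on cycles with a unique colour \cite{KMSV,HKMMS} would then give the bound with $\log n$ in place of $\log^*n$. The improvement is Lemma~\ref{l:graph}. Other borrowed ideas are credited where they are used.

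\section{The closure of a PLS}

For a set $P$ of triples, let $\grp P$ be the group generated by all lines, with a relator $abs^{-1}$ for each $(a,b,s)\in P$. Every labelling $\phi$ with $P\subseteq T(\phi)$ factors through $\grp P$. Hence $P$ is embeddable if and only if no two lines of the same kind are equal in $\grp P$; compare \cite[\S2]{DW}.

The \myem{closure} $\cl(P)$ is the set of all triples whose relator is trivial in $\grp P$. Equivalently, it is the intersection of the sets $T(\phi)$ that contain $P$. We call $P$ \myem{irredundant} if $e\notin\cl(P\setminus\{e\})$ for every $e\in P$. A subset of $P$ that is minimal subject to having closure $\cl(P)$ is irredundant, and so is any subset of an irredundant set. Inverting the symbols turns the relators into words $abs$, which can be cyclically permuted. The three kinds of lines therefore play symmetric roles.

A \myem{table} is a set $T(\phi)$ for which $\phi$ is injective on each kind of line. Every table is a PLS equal to its own closure, and the embeddable PLS are precisely the subsets of tables. To \myem{translate} a labelling is to replace $\phi(a),\phi(b),\phi(s)$ by $x\phi(a),\phi(b)y,x\phi(s)y$ for fixed $x,y\in G$. This does not change $T(\phi)$.

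We use three published facts.
\begin{enumerate}
\item[(F1)] There is a PLS $P_{12}$ of size 12, with 6 rows, 5 columns and 4 symbols, that is embeddable but embeds in no finite group \cite[\S3]{DW}.
\item[(F2)] The union of two embeddable PLS on disjoint sets of lines is embeddable \cite[\S5]{DW}.
\item[(F3)] There are at most $\exp(O(\log^3N))$ isomorphism types of groups of order at most $N$ \cite{Pyb}.
\end{enumerate}

\section{An example of size $n^{3/2}$}

The following example proves the second assertion of Theorem~\ref{t:basis}. It is an affine analogue of the triangle presentations of \cite{CMSZ}.

\begin{lemma}\label{l:example}
Let $q$ be an odd prime, let $A,B,S$ be copies of $\mathbb F_q^2$, and let $\Sigma=\{(t,t^2):t\in\mathbb F_q\}$. Then
\[P=\{(x,\;x+\sigma,\;x+2\sigma):x\in\mathbb F_q^2,\ \sigma\in\Sigma\}\]
is an irredundant embeddable PLS of order $q^2$ and size $q^3$.
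\end{lemma}

\begin{proof}
Label row $x$ by $-x$, column $y$ by $2y$ and symbol $z$ by $z$. This embeds $P$ in $\mathbb F_q^2$.

Form a $2$-complex $X$ with vertices $v_0,v_1,v_2$. It has an edge from $v_0$ to $v_1$ for each row, from $v_1$ to $v_2$ for each column, and from $v_0$ to $v_2$ for each symbol. It has an equilateral triangle for each triple of $P$. The three vertex links are the bipartite graphs obtained by projecting $P$ onto two coordinates. A nonzero vector is a difference of two elements of $\Sigma$ in at most one way, so the links have no $4$-cycles and have girth at least~$6$. Thus $X$ is nonpositively curved, and $\pi_2(X)=0$ by \cite[Chapters II.4 and II.5]{BH}.

Identifying the three vertices of $X$ gives the presentation complex of $\grp P$. This identification only adds a free factor to the fundamental group, and the same is true if a triangle is removed. So if $e\in\cl(P\setminus\{e\})$, then the boundary of the triangle $e$ is null-homotopic in $X$ with that triangle removed. This yields a map $S^2\to X$ whose homology class has coefficient $\pm1$ at $e$, contradicting $\pi_2(X)=0$.
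\end{proof}

\section{Combinatorial methods}

We need one method for showing that many triples force a redundancy, and another for showing that few triples can be added to a PLS without destroying its embeddability.

\subsection{Proving that some triple is redundant}

Let $Y$ be a finite simple graph whose vertices are distinct ordered pairs $y=(y_1,y_2)$. Give each edge $yz$ two \myem{colours}, namely its $i$-colour $(i,\{y_i,z_i\})$ for $i=1,2$. We say that this colour \myem{involves} $y_i$ and $z_i$. We call $Y$ \myem{admissible} if
\begin{enumerate}
\item[(A1)] no two edges with a common colour meet at a vertex, and
\item[(A2)] no cycle contains exactly one edge of some colour.
\end{enumerate}
Both conditions pass to subgraphs. Write $Y-f$ for the graph obtained by deleting all edges of colour $f$. By (A2), the ends of such an edge lie in different components of $Y-f$. Let $v(Y)$ and $e(Y)$ denote the numbers of vertices and edges.

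\begin{lemma}\label{l:graph}
An admissible graph with $N$ vertices has $O(N\log^*N)$ edges.
\end{lemma}

\begin{proof}
We start with the weaker bound
\begin{equation}\label{e:weak}
e(Y)\le v(Y)\log_2v(Y).
\end{equation}
Choose a colour $f$ that occurs, and let $v_1\ge v_2\ge\cdots$ be the orders of the components of $Y-f$. Each edge of colour $f$ has an end outside the first component, so by (A1) there are at most $\sum_{j\ge2}v_j$ such edges. Since $v_j\le v(Y)/2$ for $j\ge2$, we obtain \eqref{e:weak} by induction.

Let $\rho(N)$ be the maximum of $e(Y)/v(Y)$ over admissible graphs with $1\le v(Y)\le N$. For $N\ge2$, put $\lambda=\log_2N$ and $L=8\lambda^3+1$. We shall prove that
\begin{equation}\label{e:rec}
\rho(N)\le\rho(L^2)+4.
\end{equation}
For large $N$, two applications of \eqref{e:rec} bring the argument below $\log_2N$. Hence \eqref{e:rec} implies the lemma.

Let $v(Y)\le N$. We first split $Y$ into pieces. Whenever a piece has a nonempty set $U$, containing at most half of its vertices, that sends at most $|U|/\lambda$ edges to the rest of the piece, we delete those edges and make $U$ a separate piece. Each vertex lies in such a set $U$ at most $\lambda$ times, so at most $v(Y)$ edges are deleted in total. It remains to show that each final piece $X$ satisfies $e(X)\le(\rho(L^2)+3)v(X)$.

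Call a colour $f$ \myem{active} at a vertex $y$ of $X$ if the component of $X-f$ containing $y$ has at most $v(X)/2$ vertices. Let $\Gamma(y)$ be the set of colours active at $y$. Each such component $U$ is left by more than $|U|/\lambda$ edges of $X$, all of colour $f$. So a colour with $e_f$ edges in $X$ is active at no more than $2\lambda e_f$ vertices. Every edge has two colours, so \eqref{e:weak} gives
\begin{equation}\label{e:active}
\sum_y|\Gamma(y)|\le4\lambda e(X)\le4\lambda^2v(X).
\end{equation}
For $i=1,2$, let $W_i(y)$ consist of $y_i$ and all elements involved in the $i$-colours active at $y$. Then $|W_i(y)|\le1+2|\Gamma(y)|$.

We claim that at most $v(X)$ edges $yz$ have $W_i(y)\ne W_i(z)$. Let $f$ be the $i$-colour of such an edge. Any other $i$-colour is active at $y$ if and only if it is active at $z$. Hence $W_i(y)$ and $W_i(z)$ agree outside $\{y_i,z_i\}$, and after naming the ends suitably we have $y_i\notin W_i(z)$. So no $i$-colour active at $z$ involves $y_i$. In particular, $f$ is not active at $z$. Since $y$ and $z$ lie in different components of $X-f$, the colour $f$ is active at $y$. It is then the only $i$-colour active at $y$ that involves $y_i$. By (A1), the vertex $y$ determines the edge $yz$, which proves the claim.

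Delete these edges for $i=1,2$, at a cost of at most $2v(X)$ edges. On each remaining component $Z$, the sets $W_1$ and $W_2$ are constant. The vertices of $Z$ are distinct elements of $W_1\times W_2$. If $v(Z)>L^2$, then one of these two sets has more than $L$ elements, so $|\Gamma(y)|>4\lambda^3$ for every vertex $y$ of $Z$. By \eqref{e:active}, such components contain at most $v(X)/\lambda$ vertices in total. By \eqref{e:weak}, they contain at most $v(X)$ edges. The other components contain at most $\rho(L^2)v(X)$ edges, and \eqref{e:rec} follows.
\end{proof}

\begin{lemma}\label{l:irred}
Let $P$ be an irredundant PLS that uses at most $r$ lines of each of two kinds and at most $t$ lines of the third kind. Then $|P|=O(r\sqrt{t\log^*r}+t)$.
\end{lemma}

\begin{proof}
By symmetry, assume that $|A|=|B|=r$ and $|S|=t$. Partition $P$ into $P_1$ and $P_2$ so that the $d_s$ triples containing each symbol $s$ are divided as evenly as possible. Define a graph $Y$ on $(A\times A)\cup(B\times B)$ by joining $(a,a')$ to $(b,b')$ whenever $(a,b,s)\in P_1$ and $(a',b',s)\in P_2$ for some $s$. A row and a column lie in at most one triple of $P$. So the $1$-colour and the $2$-colour of an edge determine its two triples, and
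\[e(Y)=\sum_s\lfloor d_s^2/4\rfloor\ge\tfrac14\bigl(|P|^2/t-t\bigr).\]

One end of an edge and one of its colours determine the symbol $s$, and hence both triples. This proves (A1).

Suppose that a cycle has exactly one edge of some colour, and let $e$ be the triple determined by that colour. Since $P_1$ and $P_2$ are disjoint, no other edge of the cycle uses $e$. Work in the group $\grp{P\setminus\{e\}}$. Assign $a'^{-1}a$ to each vertex $(a,a')$, and $b'b^{-1}$ to each vertex $(b,b')$. These two elements are equal exactly when $ab=a'b'$. Every edge of the cycle other than the special one therefore has equal values at its ends, and so the special edge does too. Thus $ab=a'b'$ holds for the two triples of the special edge. The relation of one of these triples holds by definition, so the relation of $e$ holds as well. This contradicts irredundancy and proves (A2).

Lemma~\ref{l:graph} now gives $e(Y)=O(r^2\log^*r)$, as required.
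\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:basis}]
Take an irredundant $Q\subseteq P$ with $\cl(Q)=\cl(P)$ and apply Lemma~\ref{l:irred}. The second assertion is Lemma~\ref{l:example}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:pres}]
Pass to a minimal subset with the same normal closure. Write $\ell=2k+1$, and write each word as $abs^{-1}$, where $a,b$ have length at most $k$ and $s$ has length at most $1$. This gives an irredundant set of triples with $O(n^k)$ rows and columns and $O(n)$ symbols.

The set need not be a PLS. From each family of triples with a common row and column, keep one triple and discard the rest. Join the symbol of each discarded triple to the symbol of the corresponding kept triple. A cycle in the resulting multigraph would make one of the discarded triples redundant. Hence only $O(n)$ triples are discarded. Treating the other two pairs of coordinates in the same way discards $O(n^k)$ more and leaves a PLS. Now apply Lemma~\ref{l:irred}.
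\end{proof}

\subsection{Proving that a union can be embedded in a group}

We use the following consequence of the planar separator theorem \cite[Theorem~2]{LT}. There is a constant $\kappa$ such that, for every $K\ge1$, a planar graph with $F$ vertices and maximum degree at most $3$ can be divided into pieces of at most $K$ vertices by deleting at most $\kappa F/\sqrt K$ edges.

For $\eta>0$ put $K=\lceil(2\kappa/\eta)^2\rceil$. Given a set $X$ of lines, call $P$ \myem{$(X,\eta)$-sparse} if every $Q\subseteq P$ with $|Q|\le K$ uses at least $(\frac32+\eta)|Q|$ lines outside $X$. The counting by multiplicities in the next proof is due to Ollivier \cite{Oll}. Separators take the place of the usual local-to-global theorem for hyperbolicity.

\begin{lemma}\label{l:plant}
Let $P$ and $P_0$ be embeddable PLS. Suppose that $P_0$ uses only lines in $X$ and that $P$ is $(X,\eta)$-sparse. Then $P\cap P_0=\emptyset$, and $P\cup P_0$ is embeddable.
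\end{lemma}

\begin{proof}
Every triple of $P$ has a line outside $X$, which gives the first claim. Suppose that distinct lines $x,y$ of the same kind are equal in $\grp{P\cup P_0}$. Take a van Kampen diagram for $xy^{-1}$ with as few faces as possible; see \cite[Chapter~V]{LS}. It has two boundary edges, each bordering one face, and every other edge borders two distinct faces. Each line occurs at most once in a relator and the diagram is reduced. Hence two faces that carry the same triple never share an edge.

Call a face \myem{old} if its triple lies in $P$, and \myem{new} otherwise. Both types occur, since $P$ and $P_0$ are embeddable. Call an edge \myem{free} if its label lies outside $X$. Free edges border only old faces.

Let $\Phi$ be a set of at most $K$ old faces, and let $Q_j$ be the set of triples carried by at least $j$ faces of $\Phi$. A line used by $Q_j$ labels at least $j$ distinct edges that border $\Phi$. Summing over $j$ and using sparsity, we see that the number of free edges bordering $\Phi$ is at least
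\[\sum_{j\ge1}\bigl(\tfrac32+\eta\bigr)|Q_j|=\bigl(\tfrac32+\eta\bigr)|\Phi|.\]
Suppose that there are $F$ old faces and $f$ free edges. Apply the separator theorem to the dual graph on the old faces, and add the last inequality over the pieces. At most $\eta F/2$ edges are counted twice, so $f\ge(\frac32+\frac\eta2)F$.

Let $p$ be the number of sides of old faces that are labelled in $X$, and let $q$ be the number of free boundary edges. Then $2f=3F-p+q$, and therefore
\begin{equation}\label{e:pq}
q-p\ge\eta F>0.
\end{equation}

Now consider the sides of new faces that are not shared with another new face. There is at least one, because the dual of a plane graph is connected. There cannot be exactly one. Indeed, every face has one side of each kind, so for each of the three kinds the number of unshared sides has the parity of the number of new faces. So there are at least two unshared sides. Each of them is shared with an old face or is one of the $2-q$ boundary edges labelled in $X$. Thus $p+2-q\ge2$, contradicting \eqref{e:pq}.
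\end{proof}

\section{The candidates}\label{s:cand}

Every embeddable PLS lies in a table, so we now count the tables of order $n$ that could contain many PLS. Throughout, $n$ is large and
\[\delta=1/200,\qquad \gamma=\sqrt{n\log^*n}\,\log n.\]
A table is \myem{complete} if it has $n^2$ triples, and \myem{nearly complete} if it has at least $(1-\delta^2)n^2$ triples. By Theorem~\ref{t:basis}, each table is the closure of $O(n^{3/2}\sqrt{\log^*n})$ triples. Hence
\begin{equation}\label{e:tables}
\text{the number of tables of order $n$ is at most }\exp(O(n\gamma)).
\end{equation}
This is not far from the truth, since the $2^{n^{3/2}}$ subsets of the PLS in Lemma~\ref{l:example} have distinct tables as their closures.

The next lemma is a discrete form of a theorem of Fournier \cite{Fou}. We include a proof.

\begin{lemma}\label{l:stab}
Let $T(\phi)$ be a nearly complete table, where $\phi$ is injective on each kind of line. After $\phi$ is translated, there is a subgroup $H$ with $|H|\le n/(1-4\delta)$ that contains the labels of all but at most $\delta n$ rows, $5\delta n$ columns and $6\delta n$ symbols.
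\end{lemma}

\begin{proof}
Identify lines with their labels. Let $U$ be the set of rows $a$ with $|aB\cap S|\ge(1-\delta)n$. Then $|U|\ge(1-\delta)n$, and after a left translation we may assume that $1\in U$. Put $d(g)=|gB\setminus B|/n$. We have $d(g^{-1})=d(g)$ and $d(gg')\le d(g)+d(g')$, and $d\le2\delta$ on $U$. Since $\sum_g|gB\cap B|=n^2$, at most $n/(1-\tau)$ elements satisfy $d(g)\le\tau$, for each $\tau<1$.

If $d(g)\le8\delta$, then $d\le10\delta$ on both $U$ and $gU$. These sets must meet, because $2(1-\delta)>1/(1-10\delta)$. So $g\in UU^{-1}$ and $d(g)\le4\delta$. It follows that $H=\{g:d(g)\le4\delta\}$ is a subgroup containing $U$, of order at most $n/(1-4\delta)$.

Summing over the cosets $Hy$, we have
\[\sum_{Hy}|B\cap Hy|^2=\sum_{g\in H}|gB\cap B|\ge(1-4\delta)n|H|.\]
So some coset contains at least $(1-4\delta)|H|\ge(1-5\delta)n$ elements of $B$. After a right translation, this coset is $H$. Finally, $|B\setminus S|\le\delta n$ gives $|S\cap H|\ge(1-6\delta)n$.
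\end{proof}

For each nearly complete table, fix such a labelling and such a subgroup $H$. A line is \myem{exceptional} if its label lies outside $H$. If there are $k$ exceptional lines and $h=|H|$, then the \myem{defect} of the table is $k+|h-n|$.

\begin{lemma}\label{l:defect}
A nearly complete table of defect $j$ has at most $n^2-jn/4$ triples. For $j\ge1$, there are at most $n!^3\exp(O(j\gamma))$ such tables.
\end{lemma}

\begin{proof}
Let $T$ be such a table, with $k_1$ exceptional rows, $k_2$ exceptional columns and $k_3$ exceptional symbols. Let $w=h-n+k_3$ be the number of elements of $H$ that are not symbol labels, and put $u=k_1+k_2+w$. Since $h\ge n-k_1$, we have $k_3\le w+k_1$. Hence $k\le2u$ and $|h-n|=|w-k_3|\le u$, so that $j\le3u$.

No triple of $T$ has exactly one exceptional line. The number with at least two is at most $k_1k_2+k_1k_3+k_2k_3\le k^2/3\le0.04nu$, as $k\le12\delta n$. Each element of $H$ is the product of a row label in $H$ and a column label in $H$ in at least $2n-k_1-k_2-h\ge0.9n$ ways. So the set $T_0$ of triples of $T$ without exceptional lines satisfies
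\[|T_0|\le(n-k_1)(n-k_2)-0.9nw\le n^2-0.9nu.\]
Therefore $|T|\le n^2-0.86nu\le n^2-jn/4$.

To specify $T_0$, we choose the isomorphism type of $H$, the exceptional lines, and the labels of the other lines. By (F3), there are at most
\[\exp(O(\log^3n))\cdot(3n+1)^j\cdot\bigl(n!\,(2n)^j\bigr)^3\]
choices. Next, take a minimal $Q\subseteq T\setminus T_0$ with $\cl(T_0\cup Q)=T$. It is irredundant, and each of its triples has at least two exceptional lines. So $Q$ is a union of three irredundant PLS, each using at most $j$ lines of each of two kinds. If $j\le\sqrt n$, each of them has size at most $j^2\le j\sqrt n$. If $j>\sqrt n$, each has size $O(j\sqrt{n\log^*n})$ by Lemma~\ref{l:irred}. In either case there are at most $\exp(O(j\gamma))$ choices for $Q$.
\end{proof}

In particular, the complete tables are exactly the tables of defect $0$. These are the Latin squares isotopic to the Cayley table of a group of order $n$. Isotopic groups are isomorphic, and the Cayley table of $G$ has $n^2|\Aut G|$ autotopisms; see \cite{KD}. So the number of complete tables is
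\[L_n=\sum_G\frac{n!^3}{n^2|\Aut G|}.\]
Using the cyclic group for the lower bound and (F3) for the upper bound, we have
\begin{equation}\label{e:Ln}
n!^3/n^3\le L_n\le n!^3\exp(O(\log^3n)).
\end{equation}

\begin{lemma}\label{l:overlap}
Let $T$ be a complete table. If $C$ is a sufficiently large constant and $m\ge Cn\gamma$, then
\[\sum_{T'\ne T}\bigl(|T\cap T'|/n^2\bigr)^m\le e^{-m/(3n)},\]
where $T'$ runs over the other complete tables.
\end{lemma}

\begin{proof}
By \eqref{e:tables}, the terms with $|T\cap T'|<(1-\delta^2)n^2$ contribute at most $\exp(O(n\gamma)-\delta^2m)\le e^{-\delta^2m/2}$.

For any other term, write $T=T(\phi)$ and $T'=T(\phi')$, where $\phi$ and $\phi'$ take values in groups $G$ and $G'$ of order $n$. Then $T\cap T'$ is the table of the labelling $(\phi,\phi')$ in $G\times G'$, and Lemma~\ref{l:stab} gives a subgroup $H\le G\times G'$. Both projections of $H$ have more than $n/2$ elements, so both are onto. Since $|H|<2n$, the subgroup $H$ is the graph of an isomorphism. After applying this isomorphism and a translation to $\phi'$, we may assume that $\phi'$ takes values in $G$ and differs from $\phi$ on exactly $k$ lines, where $1\le k\le12\delta n$.

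For given $k$ there are at most $(3n^2)^k$ such labellings. At least $k(n-k)\ge kn/2$ triples of $T$ contain exactly one of the $k$ lines, and none of these triples lies in $T'$. So the remaining terms contribute at most $\sum_{k\ge1}(3n^2)^ke^{-km/(2n)}$. Since $m/n\ge\sqrt n$, the two contributions together are at most $e^{-m/(3n)}$.
\end{proof}

\section{The outcome}\label{s:out}

We now prove Theorem~\ref{t:main}, beginning with the dense range.

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
Let $m\ge Cn\gamma$ with $C$ large. A set of $t\le n^2$ triples has at most $\binom{n^2}{m}(t/n^2)^m$ subsets of size $m$. By \eqref{e:tables} and Lemma~\ref{l:defect}, the number of PLS of size $m$ that lie in some incomplete table is at most
\[\binom{n^2}{m}\Bigl(e^{O(n\gamma)-\delta^2m}+n!^3\sum_{j\ge1}e^{O(j\gamma)-jm/(4n)}\Bigr)\le n!^3\binom{n^2}{m}e^{-m/(5n)}.\]
By Lemma~\ref{l:overlap} and the Bonferroni inequalities, the number that lie in some complete table is between $(1-e^{-m/(3n)})L_n\binom{n^2}{m}$ and $L_n\binom{n^2}{m}$. These are the PLS that embed in a group of order $n$. Together with \eqref{e:Ln}, this proves all assertions except the lower bound on $\pi(n,m)$.

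For that bound, let $m\le n^2/2$. Place $P_{12}$ on six fixed lines of each kind, and place any member of $\EE(n-6,m-12)$ on the other lines. By (F1) and (F2), the union is embeddable and embeds in no finite group. After doubling $C$, we may apply the asymptotic formula to both $\EE(n,m)$ and $\EE(n-6,m-12)$. Using \eqref{e:Ln}, we obtain
\[\pi(n,m)\ge e^{-O(\log^3n)}\binom{(n-6)^2}{m-12}\Big/\binom{n^2}{m}\ge e^{-O(\log^3n)}\,n^{-24}\Bigl(1-\frac{24}{n}\Bigr)^m.\]
For large $n$ this is at least $e^{-26m/n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
Put $\eta=1/\log n$, so that $K=O(\log^2n)$. Let $M=cn^{3/2}/\log n$ and $E_j=|\EE(n,j)|$. We show by induction that the following hold for $0\le j\le M$, provided that $c$ is small.
\begin{enumerate}
\item[(i)] For every set $X$ of at most 15 lines, at least half of the members of $\EE(n,j)$ are $(X,\eta)$-sparse.
\item[(ii)] $(j+1)E_{j+1}\ge n^3E_j/2$.
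\end{enumerate}

First, (i) implies (ii) for the same $j$. Indeed, apply Lemma~\ref{l:plant} with $P_0$ a single triple and $X$ its three lines. It shows that each of the $n^3$ triples lies in at least $E_j/2$ members of $\EE(n,j+1)$.

Next, assume (ii) for all indices below $j$. The proportion of $\EE(n,j)$ containing a given set of $u\le j$ triples is then at most $E_{j-u}/E_j\le p^u$, where $p=2M/n^3$. Sparsity fails only if, for some $1\le u\le K$, there are $u$ triples that use fewer than $y=(\frac32+\eta)u$ lines outside $X$. The number of choices for those lines is at most
\[(3en/y)^y\le\bigl(3(6n/u)^{3/2}\bigr)^u.\]
Together with $X$ they number at most $17u$, so there are at most $\binom{(17u)^3}{u}\le(17^3eu^2)^u$ choices for the triples. Hence the proportion of PLS that are not sparse is at most
\[\sum_{u=1}^K\bigl(O(n^{3/2}u^{1/2}p)\bigr)^u\le\sum_{u\ge1}\bigl(O(c)\bigr)^u\le\tfrac12.\]
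This proves (i) and completes the induction.

Now let $12\le m\le M$, and fix a copy of $P_{12}$ on a set $X$ of 15 lines. By (i) and Lemma~\ref{l:plant}, at least $E_{m-12}/2$ members of $\EE(n,m)$ contain this copy. None of them embeds in a finite group. Counting ordered choices of 12 triples to delete gives $12!\,E_m\le n^{36}E_{m-12}$. Therefore $\pi(n,m)\ge n^{-36}$.

Finally, (ii) gives
\begin{equation}\label{e:lower}
E_m\ge(n^3/2)^m/m!.
\end{equation}
Let $N=n^{m/(4n)}$. Since $m\le M$, we have $\log^3N\le c^2m\log n$. By (F3), for small $c$ there are at most $n^{m/8}$ groups of order at most $N$. Each of them admits at most $N^{3n}=n^{3m/4}$ labellings, and each table has at most $n^{2m}/m!$ subsets of size $m$. By \eqref{e:lower}, the proportion of $\EE(n,m)$ that embed in one of these groups is at most $(2n^{-1/8})^m\le n^{-m/9}$.
\end{proof}

Two remarks are in order. First, the point at which a group of order $n$ starts to suffice can be located a little more precisely. Let $n'=\lfloor n/2\rfloor$ and $m_0=\lfloor cn'^{3/2}/\log n'\rfloor$, and suppose that $m_0\le m\le c'n^{3/2}$. Take a member of $\EE(n',m_0)$ and add $m-m_0$ triples of a fixed complete table on $n'$ other lines of each kind. By (F2) and \eqref{e:lower},
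\[|\EE(n,m)|\ge(n'/2)^{m_0}(n'^2/m)^m.\]
On the other hand, at most $L_n\binom{n^2}{m}\le e^{O(n\log n)}(en^2/m)^m$ PLS of size $m$ embed in a group of order $n$. If $c'$ is small, this is a vanishing proportion of $\EE(n,m)$. So the transition lies between $c'n^{3/2}$ and $Cn^{3/2}\log n\sqrt{\log^*n}$. We do not know whether the factor $\sqrt{\log^*n}$ is needed, either here or in Theorem~\ref{t:basis}.

Second, Theorem~\ref{t:main}(a) leaves open whether \emph{almost all} embeddable PLS of size, say, $n^{1.4}$ fail to embed in a finite group. If they do, then their groups $\grp P$ are not residually finite, by \cite[\S2]{DW}. These groups are close relatives of the random triangular groups of \cite{Zuk}. Hyperbolic groups that are not residually finite have recently been constructed \cite{OAI}, including in a random model with prescribed links \cite{LM}. Those constructions depend on algebraic structure in the links, and we do not see how to apply them to a typical PLS.

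\begin{thebibliography}{99}

\bibitem{ALS} S.~Antoniuk, T.~{\L}uczak and J.~\'Swi\k{a}tkowski, Collapse of random triangular groups: a closer look, \emph{Bull. Lond. Math. Soc.} 46 (2014), 761--764.

\bibitem{BGP} J.~Brakensiek, V.~Guruswami and A.~Putterman, The reach of Abelian covers in hypergraphs, arXiv:2609.36761.

\bibitem{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem{CMSZ} D.~I. Cartwright, A.~M. Mantero, T.~Steger and A.~Zappa, Groups acting simply transitively on the vertices of a building of type $\tilde A_2$, I, \emph{Geom. Dedicata} 47 (1993), 143--166.

\bibitem{DW} H.~Dietrich and I.~M. Wanless, Small partial Latin squares that embed in an infinite group but not into any finite group, \emph{J. Symbolic Comput.} 86 (2018), 142--152; arXiv:1705.02540.

\bibitem{Fou} J.~J.~F. Fournier, Sharpness in Young's inequality for convolution, \emph{Pacific J. Math.} 72 (1977), 383--397.

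\bibitem{GL} W.~T. Gowers and J.~Long, Partial associativity and rough approximate groups, \emph{Geom. Funct. Anal.} 30 (2020), 1583--1647.

\bibitem{HJ} R.~Hirsch and M.~Jackson, Undecidability of representability as binary relations, \emph{J. Symbolic Logic} 77 (2012), 1211--1244.

\bibitem{HKMMS} J.-T. Hsieh, P.~K. Kothari, S.~Mohanty, D.~Munh\'a Correia and B.~Sudakov, Small even covers, locally decodable codes and restricted subgraphs of edge-colored Kikuchi graphs, arXiv:2401.11590.

\bibitem{KD} A.~D. Keedwell and J.~D\'enes, \emph{Latin Squares and their Applications}, 2nd ed., North-Holland, 2015.

\bibitem{KMSV} P.~Keevash, D.~Mubayi, B.~Sudakov and J.~Verstra\"ete, Rainbow Tur\'an problems, \emph{Combin. Probab. Comput.} 16 (2007), 109--126.

\bibitem{LM} W.~Lee and A.~Miasnikov, Exotic torsion-free hyperbolic groups from a new model of random groups I: Kaplansky's conjectures, non-soficity and non-residual finiteness, arXiv:2612.02155.

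\bibitem{LT} R.~J. Lipton and R.~E. Tarjan, Applications of a planar separator theorem, \emph{SIAM J. Comput.} 9 (1980), 615--627.

\bibitem{LS} R.~C. Lyndon and P.~E. Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem{NV} A.~Naor and J.~Verstra\"ete, Parity check matrices and product representations of squares, \emph{Combinatorica} 28 (2008), 163--185.

\bibitem{Oll} Y.~Ollivier, Sharp phase transition theorems for hyperbolicity of random groups, \emph{Geom. Funct. Anal.} 14 (2004), 595--679.

\bibitem{OAI} OpenAI, A torsion-free hyperbolic group that is not residually finite, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Pyb} L.~Pyber, Enumerating finite groups of given order, \emph{Ann. of Math.} 137 (1993), 203--220.

\bibitem{WW} I.~M. Wanless and B.~S. Webb, Small partial Latin squares that cannot be embedded in a Cayley table, \emph{Australas. J. Combin.} 67 (2017), 352--363.

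\bibitem{Zuk} A.~\.Zuk, Property (T) and Kazhdan constants for discrete groups, \emph{Geom. Funct. Anal.} 13 (2003), 643--670.

\end{thebibliography}

\end{document}
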